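\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{A short proof of the universal eigenvalue inequalities for
Schr\"odinger operators on submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Yang-type inequalities of El Soufi, Harrell and
Ilias for the eigenvalues of a Schr\"odinger operator $H$ on a submanifold of
Euclidean space. It consists of one integration by parts, applied to the kernel
of $(\lambda_{k+1}-H)_+$, and the fact that the positive part is a
$1$-Lipschitz function. No trial functions, sum rules or cancellations in double
sums are needed. The argument also explains the case of equality on round
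spheres, and it applies to manifolds with spherical eigenmaps and to the Kohn
Laplacian.
\end{abstract}

\section{Introduction}

Payne, P\'olya and Weinberger \cite{PPW} discovered in the 1950s that each
Dirichlet eigenvalue of a Euclidean domain is controlled by the preceding ones,
whatever the shape of the domain. Yang \cite{Y} sharpened their estimate to a
quadratic inequality (see the survey \cite{A}). Harrell \cite{H} found a version
for hypersurfaces which involves the mean curvature, and El Soufi, Harrell and
Ilias \cite{EHI} extended it to Schr\"odinger operators in any codimension. The
case of the Laplacian was also treated by Chen and Cheng \cite{CC}.

The proof in \cite{EHI} rests on an abstract commutator inequality, quoted there
as Lemma~2.1, for which there are two standard proofs. One orthogonalizes trial
functions and combines the Rayleigh--Ritz principle with a refined
Cauchy--Schwarz inequality \cite{Y,A,AH}. The other, which is the shortest
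earlier proof known to us, is the sum-rule argument of Harrell and Stubbe
\cite{HS1}; see also \cite{LP,HS2,HS3}. Both arrive at a double sum of matrix
elements of the position vector $X$, which has to be removed by choosing weights
that make it antisymmetric. This cancellation remains the central step in recent
work such as \cite{Sp}.

The purpose of this note is to prove the main theorem of \cite{EHI} without that
step. Every proof uses an integration by parts against $X$, and in this formula
the origin of $\R^m$ is arbitrary. We apply the formula to the kernel $K(x,y)$
of $(\lambda_{k+1}-H)_+$, as a function of $x$, \emph{with the origin placed at
$X(y)$}. The left side of the desired inequality then appears at once, and a
Lipschitz bound gives the right side. The relation to earlier arguments is
described in Remarks~\ref{rk:compare} and~\ref{rk:credit}.

Throughout, $M$ is a compact Riemannian manifold of dimension $n$, with or
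without boundary, or a relatively compact domain in a Riemannian manifold. The
potential $q$ is real and bounded, and $H=-\Delta+q$ is the self-adjoint
operator with form domain $H^1_0(M)$. Thus the boundary condition, if there is
one, is the weak Dirichlet condition. We write
$\lambda_1\le\lambda_2\le\cdots$ for the eigenvalues and $u_1,u_2,\dots$ for a
corresponding orthonormal basis of real eigenfunctions. Functions of $H$ act
componentwise on $\R^m$-valued functions, and $\langle\cdot,\cdot\rangle$ and
$\|\cdot\|$ refer to $L^2(M;\R^m)$.

\section{Submanifolds of $\R^m$}

Let $X:M\to\R^m$ be an isometric immersion and let $h=\Delta X$ be its mean
curvature vector, assumed bounded as in \cite{EHI}. Put
\[
\delta_i=\int_M\Big(\frac{|h|^2}{4}-q\Big)u_i^2 .
\]
The following statement is Theorem~2.1 of \cite{EHI}.

\begin{theorem}\label{main}
For $k\ge1$, let
\[
S_{nk}=\frac1k\sum_{i=1}^k\Big(\frac{n+2}{n}\lambda_i+\frac2n\delta_i\Big),
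\qquad
D_{nk}=S_{nk}^2-\frac1k\sum_{i=1}^k
\Big(\frac{n+4}{n}\lambda_i^2+\frac4n\lambda_i\delta_i\Big).
\]
Then
\begin{enumerate}
\item[\rm(I)] $\displaystyle
n\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^2\le
4\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)(\lambda_i+\delta_i)$;
\item[\rm(II)] $S_{nk}-\sqrt{D_{nk}}\le\lambda_{k+1}\le S_{nk}+\sqrt{D_{nk}}$;
\item[\rm(III)] $D_{nk}\ge0$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $f\in H^1_0(M)$ set $Wf=-fh-2\nabla f$, where $\nabla f$ is viewed in
$\R^m$, with components $\nabla X_\alpha\cdot\nabla f$. The function $u_iX$ has
components in $H^1_0(M)$, so the product rule shows that it lies in the domain
of $H$ and that
\begin{equation}\label{prod}
(H-\lambda_i)(u_iX)=Wu_i .
\end{equation}
Since $h$ is normal and $\nabla u_i$ is tangent,
\begin{equation}\label{norm}
\|Wu_i\|^2=\int_M\big(|h|^2u_i^2+4|\nabla u_i|^2\big)=4(\lambda_i+\delta_i).
\end{equation}
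Finally, $f\,(Wf)_\alpha=-\operatorname{div}(f^2\nabla X_\alpha)$ and
$\sum_\alpha|\nabla X_\alpha|^2=n$. Integration by parts, first for smooth $f$
with compact support in the interior and then by density, gives
\begin{equation}\label{parts}
n\int_M f^2=\int_M f\,(X-p)\cdot Wf\qquad\text{for every }p\in\R^m .
\end{equation}

Let $\phi(t)=(\lambda_{k+1}-t)_+$ and $a_i=\phi(\lambda_i)\ge0$. The operator
$\phi(H)$ has the kernel $K(x,y)=\sum_{i=1}^k a_iu_i(x)u_i(y)$. Apply
\eqref{parts} with $f=K(\cdot,y)$ and $p=X(y)$, and integrate over $y$. As
$Wf=\sum_{i=1}^k a_iu_i(y)Wu_i$, we obtain
\begin{align}
n\sum_{i=1}^k a_i^2
&=\sum_{i=1}^k a_i\int_M Wu_i(x)\cdot
\Big(\int_M\big(X(x)-X(y)\big)K(x,y)u_i(y)\,dy\Big)dx\notag\\
&=\sum_{i=1}^k a_i\,
\big\langle Wu_i,\ \big(\phi(\lambda_i)-\phi(H)\big)(u_iX)\big\rangle .
\label{key}
\end{align}
Because $\phi$ is $1$-Lipschitz,
\begin{equation}\label{lip}
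(t-\lambda_i)\big(\phi(\lambda_i)-\phi(t)\big)\le(t-\lambda_i)^2
\qquad(t\in\R).
\end{equation}
By \eqref{prod} and the spectral theorem, the inner product in \eqref{key} is
therefore at most $\|(H-\lambda_i)(u_iX)\|^2=\|Wu_i\|^2$. In view of
\eqref{norm}, this proves (I).

Divided by $nk$ and expanded, (I) reads $(\lambda_{k+1}-S_{nk})^2\le D_{nk}$,
which is (II) and (III).
\end{proof}

\begin{remark}\label{rk:compare}
The identities \eqref{prod}, \eqref{norm} and \eqref{parts} (for $f=u_i$ and
$p=0$) are the geometric input of \cite{H,EHI}. The saving lies in what follows
them. The Harrell--Stubbe argument introduces the numbers
$c_{ij}=|\int_M Xu_iu_j|^2$ and derives the two sum rules
\[
\sum_j(\lambda_j-\lambda_i)c_{ij}=n,\qquad
\sum_j(\lambda_j-\lambda_i)^2c_{ij}=4(\lambda_i+\delta_i).
\]
It then combines them with the weights $a_i^2$ and $a_i$, splits the resulting
double sum at $j=k$, cancels the part $j\le k$ by antisymmetry, and checks the
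sign of the part $j>k$. Here these steps are replaced by \eqref{key} and
\eqref{lip}.

The proof is a shorter route to the same estimate. If \eqref{key} is expanded
in eigenfunctions, one sees that the choice $p=X(y)$ does the work of the
cancellation. The quantity discarded through \eqref{lip} is exactly the
remainder in the trace identity of \cite{HS1,HS3}.
\end{remark}

\begin{remark}\label{rk:credit}
Formula \eqref{parts} is the classical first variation formula for the vector
field $f^2(X-p)$. In flat space it is the identity behind Weyl's proof of the
uncertainty principle. The function $(X(x)-X(y))K(x,y)$ is the kernel of
$[X,\phi(H)]$, and commutators of an observable with the square root of a
density operator, here $\phi(H)^2$ up to normalization, occur in Luo's
uncertainty relation for mixed states \cite{Luo}. Difference quotients of
functions of the eigenvalues were estimated within the sum-rule method in
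\cite{HS1,HS2}. We do not know of an earlier derivation of Yang's inequality
from \eqref{parts} with a moving origin.
\end{remark}

Only one inequality was used in the proof, so it is easy to see when nothing is
lost. The next fact was verified at the spectral gaps in
\cite[Corollary~2.4]{EHI} with the help of computer algebra. See \cite{PS} for
such identities on the other compact symmetric spaces of rank one.

\begin{corollary}
If $M$ is the unit sphere in $\R^{n+1}$ and $q$ is constant, then {\rm(I)} is an
equality for every $k$.
\end{corollary}

\begin{proof}
Let $\lambda_{k+1}$ correspond to the spherical harmonics of degree $\ell$. If
$a_i>0$, then $u_i$ has degree less than $\ell$. The components of $u_iX$ are
then polynomials of degree at most $\ell$, and hence sums of eigenfunctions with
eigenvalues $t\le\lambda_{k+1}$. For these $t$, \eqref{lip} is an equality.
\end{proof}

\section{Spherical eigenmaps and the Kohn Laplacian}

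The inequalities of \cite[Section~3]{EHI} for submanifolds of spheres and
projective spaces are deduced there from Theorem~\ref{main} by composing with
the standard embeddings. The two remaining settings of that paper are covered by
the proof above. Indeed, suppose that $X$ is bounded, that $W$ is linear, that
\eqref{prod} holds, and that \eqref{parts} holds with a constant $e$ in place
of $n$. Then \eqref{key}, with $e$ in place of $n$, and \eqref{lip} give
\begin{equation}\label{general}
e\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^2\le
\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)\|Wu_i\|^2 .
\end{equation}
We thus recover the quadratic inequalities of \cite[Theorems~4.1 and~5.1]{EHI}.

\begin{corollary}
Suppose that $M$ is compact and carries a smooth map $X:M\to\R^m$ with $|X|=1$
and $-\Delta X=\lambda X$, where $\lambda>0$. Then, for every $k\ge1$,
\[
\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^2\le
\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)
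\Big(\lambda+4\lambda_i-4\int_Mqu_i^2\Big).
\]
\end{corollary}

\begin{proof}
From $\Delta|X|^2=0$ we get $\sum_\alpha|\nabla X_\alpha|^2=\lambda$. Hence
\eqref{prod} and \eqref{parts} hold, as before, with
$Wf=\lambda fX-2\,dX(\nabla f)$ and $e=\lambda$. The two terms of $Wf$ are
pointwise orthogonal, so
$|Wu_i|^2\le\lambda^2u_i^2+4\lambda|\nabla u_i|^2$. Now apply \eqref{general}.
\end{proof}

On the Heisenberg group $\R^{2n+1}$, with coordinates $(x,y,s)$, let
$Z_j=\partial_{x_j}+\frac12y_j\partial_s$ and
$Z_{n+j}=\partial_{y_j}-\frac12x_j\partial_s$ for $1\le j\le n$. On a bounded
smooth domain, the Dirichlet realization of $H=-\sum_\alpha Z_\alpha^2$ has
discrete spectrum (see \cite[Section~5]{EHI}). We again denote its eigenvalues
by $\lambda_i$ and its real orthonormal eigenfunctions by $u_i$.

\begin{corollary}
For this operator and every $k\ge1$,
\[
n\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^2\le
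2\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)\lambda_i .
\]
\end{corollary}

\begin{proof}
Take $X=(x,y)$ and $Wf=-2(Z_1f,\dots,Z_{2n}f)$. The fields $Z_\alpha$ are
divergence free, and $Z_\alpha X_\beta$ is $1$ for $\alpha=\beta$ and $0$
otherwise. This gives \eqref{prod}, and also \eqref{parts} with $e=2n$ for all
$f$ in the form domain. Since $\|Wu_i\|^2=4\lambda_i$, the claim follows from
\eqref{general}.
\end{proof}

\end{document}
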